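# Onions Without Unions: A Short Proof of the Löffler–Mulzer Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löffler and Mulzer showed that $n$ disjoint unit disks can be preprocessed in $O(n\log n)$ time and linear space so that, given one point from each disk, the $k$ convex layers of these points can be found in $O(n\log k)$ time. We give a short, deterministic proof that uses no geometric theorem or algorithm as a black box. The preprocessing sorts the cells of a grid. The query uses binary trees of fixed shape and linked lists, and never guesses $k$.

## 1. Introduction

The *onion* of a finite planar point set is obtained by repeatedly removing the vertices of its convex hull [3]. The vertices removed in one step, in cyclic order, form a *layer*. A *sample* of disks $D_1,\dots,D_n$ is a list of points $p_1,\dots,p_n$ with $p_i\in D_i$.

We work on the real RAM, without the floor function, and do not assume general position. In time bounds, $\log k$ means $\max(1,\log_2k)$.

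**Theorem 1** (Löffler and Mulzer [9]). *Given $n$ pairwise disjoint unit disks, one can build in deterministic $O(n\log n)$ time a data structure of size $O(n)$ with which the onion of any sample can be computed in $O(n\log k)$ time. Here $k$ is the number of layers of the sample, and is not known in advance.*

### Previous results

Without preprocessing, the onion can be computed in $O(n\log^2n)$ time by Overmars and van Leeuwen [11], and in optimal $O(n\log n)$ time by Chazelle [3]; see also [6, 13]. Presorting by both coordinates does not improve the worst case [7]. The preprocessing model is due to Held and Mitchell [5].

Löffler and Mulzer proved Theorem 1, with both randomized and deterministic preprocessing, and gave a matching lower bound. To my knowledge, theirs is the only previous proof. It combines:

1. a line-separator theorem for disks, either that of [1] or a deterministic substitute;
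2. a recursive space decomposition, with an analysis of the disks duplicated by its cuts and a triangulation of its leaves;
3. an algorithm for uniting two onions, using balanced trees with split and join and the tangent algorithm of [8];
4. Chazelle's algorithm, for subproblems of size $O(k^2)$;
5. a search for $k$, with restarts.

### What is new

The new contribution is a proof that needs none of these five components. It consists of two lemmas, both proved from scratch.

Call a sequence of distinct points *good* if
$$p\text{ precedes }q\quad\Longrightarrow\quad x_p\le x_q\ \text{ or }\ y_p\ge y_q .$$
The *chain* $C(S)$ of a point set $S$ is the north-east quarter of its hull. Precisely, it lists by increasing $x$-coordinate the points that are the unique extreme point of $S$ in some direction $(t,1)$ with $t>0$.

**Lemma 2.** *Given $n$ disjoint unit disks, one can compute in $O(n\log n)$ time a list of size $O(n)$ with which any sample can be put in good order in $O(n)$ time.*

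**Lemma 3.** *Given a good sequence of $n$ points, one can maintain its chain as a linked list under $k$ nonempty batches of deletions in $O(n\log k)$ total time and $O(n)$ space. The batches arrive online, and $k$ is not known in advance.*

**Proof of Theorem 1.** Apply both lemmas in each of the four coordinate systems obtained by rotating through multiples of $90^\circ$. Every hull vertex is uniquely extreme for an open set of directions, so it lies on one of the four chains. Concatenating the chains clockwise and dropping repetitions gives the current layer, in time proportional to its size. Report this layer, delete it as one batch from all four structures, and repeat. There are $k$ batches. ∎

Two observations make the proof short. First, a sample cannot in general be sorted by $x$ in linear time, but for a quarter hull a good order serves equally well. Second, the factor $\log k$ comes from one rule: *a tree node with $m$ leaves is repaired by binary search before round $\sqrt m$, and by walking along lists afterwards.*

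The other ideas are known. The hull tree comes from [11], and searching it without auxiliary search trees appears in [4]. Using linked lists and charging walks to newly exposed points comes from Chazelle [3] and Hershberger and Suri [6]. Walks and searches are combined for static hull merging in [12]. Quarter hulls are used in [10, 13]. Löffler and Raichel [10] also preprocess disks into a sequence with repetitions, for a single hull. Locating a sample in cells that meet few disks is standard; see [2].

## 2. Proof of Lemma 2

Scan the $x$-coordinates of the disk centres in increasing order. Keep the first, and then keep each one that exceeds the last kept value by at least $1$. Draw a vertical line at each kept value, and choose horizontal lines in the same way. Parallel lines are at least $1$ apart, and every centre is within distance $1$ of a vertical line and of a horizontal line. The lines partition the plane into half-open cells, some of them unbounded.

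*Assign* each disk to all cells that meet its axis-parallel bounding square. There are at most $16$ such cells, and binary search finds them.

Conversely, each cell is assigned $O(1)$ disks. To see this, let $c$ be the centre of such a disk. If $c$ lies in the cell's column, the vertical line nearest to $c$ bounds that column. If $c$ lies outside the column, it is within distance $1$ of it. Either way, $c$ is within distance $1$ of a line bounding the column, and the same holds for the row. So the disk lies in a square of side $4$ centred at a corner of the cell. By area, there are $O(1)$ such disks.

Store the $O(n)$ cells that have assigned disks, together with those disks. Sort them by column from left to right, and within each column from top to bottom. All this takes $O(n\log n)$ time.

Given a sample, scan the stored cells. For each cell, test the points of its assigned disks, and output those that lie in the cell in order of $x$-coordinate. This takes $O(1)$ time per cell and outputs every point exactly once.

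Suppose $p$ is output before $q$. If they lie in different columns, or in the same cell, then $x_p\le x_q$. Otherwise $p$ lies in a higher cell of the same column, so $y_p>y_q$. ∎

## 3. Proof of Lemma 3

### Envelopes cross at most once

Associate with each point $p$ the line $f_p(t)=x_pt+y_p$, for $t>0$, and put $F_S=\max_{p\in S}f_p$. The linear pieces of $F_S$, from left to right, correspond to the elements of $C(S)$. The endpoints of a piece can be computed in constant time from its neighbours in $C(S)$. We need two facts.

**(A)** *A point of $C(S)$ stays on the chain until it is itself deleted.* Indeed, a uniquely extreme point remains so when other points are removed.

**(B)** *Let $L,R$ be nonempty sets, with all of $L$ preceding all of $R$ in a good sequence. Then there is $\tau\in[0,\infty]$ such that $F_L>F_R$ on $(0,\tau)$ and $F_L<F_R$ on $(\tau,\infty)$.*

For (B), it suffices to show that $F_R(s)\ge F_L(s)$ implies $F_R(t)>F_L(t)$ whenever $0<s<t$. Choose $q\in R$ attaining $F_R(s)$ and $p\in L$ attaining $F_L(t)$. Then $g=f_q-f_p$ satisfies $g(s)\ge0$. If $x_q<x_p$, goodness would give $y_q\le y_p$, and hence $g(s)<0$. So $x_q\ge x_p$, and $g$ is either strictly increasing or, since $p\ne q$, a positive constant. Thus $g(t)>0$, and $F_R(t)\ge f_q(t)>f_p(t)=F_L(t)$.

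### The tree

Place the points, in order, at the leaves of a complete binary tree. By adding empty leaves, assume that $n$ is a power of two. For a node $v$, let $F_v$ and $C_v$ be the envelope and the chain of the remaining points below $v$.

For an inner node $v$ with children $l$ and $r$, let $\tau_v$ be the value given by (B). Put $\tau_v=0$ if $l$ has no points, and $\tau_v=\infty$ if only $r$ has none. Then $C_v$ is the concatenation of

- its *left part*, the prefix of $C_l$ whose pieces meet $(0,\tau_v)$, and
- its *right part*, the suffix of $C_r$ whose pieces meet $(\tau_v,\infty)$.

Let $a_v$ be the last element of the left part and $b_v$ the first element of the right part, or nil if the part is empty. The node stores $\tau_v,a_v,b_v$ and the two ends of $C_v$.

Chains are doubly linked lists, and each point has just one pair of pointers. To *join* $v$, given the lists $C_l$ and $C_r$, we find $\tau_v,a_v,b_v$ and record the ends of $C_v$. If both $a_v$ and $b_v$ exist, we link them to each other and save the two overwritten pointers at $v$. To *unjoin* $v$, we restore those pointers, which recovers $C_l$ and $C_r$.

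In round $0$, join all inner nodes bottom-up. In round $i\ge1$, handle the $i$th batch. Mark its leaves and their ancestors, stopping each climb at the first node already marked. Then call Update on the root.

> **Update**$(v)$: If $v$ is unmarked, return. Otherwise unmark it. If $v$ is a leaf, empty it. If not, unjoin $v$, update both children, and join $v$.

Operations in disjoint subtrees touch disjoint pointers. So, by induction, Update$(v)$ turns the old list $C_v$ into the new one and leaves correct values throughout the subtree of $v$. Apart from finding $\tau_v,a_v,b_v$, the work is $O(1)$ per join and per deleted point.

### Two ways to join

The cases $\tau_v\in\{0,\infty\}$ take constant time. If neither child is empty, we recognize them by comparing the first lines of $C_l$ and $C_r$ as $t\to0^+$, and their last lines as $t\to\infty$. So suppose $0<\tau_v<\infty$. By (B), the graphs of $F_l$ and $F_r$ then meet exactly once, at $\tau_v$. Let $j$ be the height of $v$.

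**Searching costs $O(j^2)$ per join.** We can evaluate $F_l(t)$ in $O(j)$ time by descending from $l$ to a leaf, going left at a node $u$ exactly when $t<\tau_u$. The same holds for $F_r(t)$. By (B), these two values tell us whether $t$ is less than, equal to, or greater than $\tau_v$. (For $t\in\{0,\infty\}$ no test is needed.)

Using this test, descend from $l$, going left at $u$ exactly when $\tau_v\le\tau_u$. This reaches the line attaining $F_l$ just before $\tau_v$, which is $a_v$. Similarly, descend from $r$, going left exactly when $\tau_v<\tau_u$, to reach $b_v$. These two lines cross at $\tau_v$. We have used $O(j)$ tests, each costing $O(j)$.

**Walking costs $O(2^j)$ over all rounds together.** Just before unjoining $v$, step backwards from the old $a_v$, past points of the current batch, to the last surviving element $a$ of the old left part. If there is none, take $a$ to be the first element of the updated $C_l$. Symmetrically, let $b$ be the first surviving element of the old right part, or failing that the last element of the updated $C_r$.

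Let $e$ be the number of points that enter $C_v$ in this round. The point $a$ lies in the new left part, by (A) or because $\tau_v>0$. By the choice of $a$, every later element of that part has just entered $C_v$. Hence the new $a_v$ is at most $e$ steps after $a$ in $C_l$. Likewise, the new $b_v$ is at most $e$ steps before $b$ in $C_r$.

For $d=1,2,4,\dots$, take the $d$ consecutive pieces of $F_l$ starting with $a$ and the $d$ consecutive pieces of $F_r$ ending with $b$, or fewer if a list runs out. Test in $O(d)$ time, by a left-to-right merge, whether these two polygonal curves meet. Stop when they do, which happens at the latest when $d>e$. The intersection gives $\tau_v$, and $a_v,b_v$ are the intersecting pieces or their neighbours.

A walk therefore costs $O(1)$, plus $O(1)$ for each point that enters or leaves $C_v$ in that round. By (A), each of the at most $2^j$ points below $v$ enters at most once and leaves at most once. Each update of $v$ deletes one of these points, so there are at most $2^j$ updates. Thus all walks at $v$ together cost $O(2^j)$, whichever rounds they occur in.

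### Adding up

Both methods compute the same values, so we may choose between them freely. In round $i$, a node of height $j$ searches if $i<2^{j/2}$, and walks otherwise.

There are $n/2^j$ nodes of height $j$. Each searches at most $\lceil2^{j/2}\rceil$ times. It walks only if $2^{j/2}\le k$, that is, only if $j\le2\log_2k$. The total time is therefore
$$
O\Bigg(n+\sum_{j\ge1}\frac n{2^j}\,2^{j/2}j^2+\sum_{1\le j\le2\log_2k}\frac n{2^j}\,2^j\Bigg)=O(n\log k),
$$
because $\sum_j j^22^{-j/2}$ converges. Each node and each point stores $O(1)$ words. ∎

This completes the proof of Theorem 1.

## 4. Remarks

**The outermost layers.** Stopping after $k$ rounds gives the outermost $k$ layers of any sample in $O(n\log k)$ time, as in [9].

**Overlapping disks.** Suppose that every point of the plane lies in at most $\Delta$ of the unit disks, and that the sample points are distinct. The area argument in Section 2 then gives $O(\Delta)$ disks per cell, and there are still at most $16n$ assignments. Sorting inside the cells costs $O(n\log\Delta)$. So the query time is $O(n\log(k\Delta))$, with the same preprocessing time and space. Overlapping disks are listed as further work in [9].

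**Optimality.** The separate lower bound of [9] also has a short proof. Let $k\ge2$ and $n\ge4k$. Take circles of radii $3,9,\dots,3^k$ about the origin, and inscribe an equilateral triangle in each. Choose the triangles, and $n-3k$ further $x$-coordinates in $(-1,1)$, so that all $n$ $x$-coordinates are distinct. At each further coordinate, place a point on the upper half of any one of the circles.

Each triangle contains all smaller circles in its interior, so the layers are exactly the point sets on the $k$ circles. This gives $k^{n-3k}$ different labelled onions, all with the same $x$-coordinates.

Now stretch the $x$-axis until these coordinates are more than $2$ apart, and shrink the $y$-axis by a factor of $3^{k+1}$. Invertible affine maps preserve onions, and all these point sets are now samples of the same $n$ disjoint unit disks centred on the $x$-axis. Any decision tree of bounded degree that computes their onions has depth $\Omega((n-3k)\log k)=\Omega(n\log k)$.
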